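\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotic Formulae for Winding Numbers of Dimers at the Melting Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the weight of the dimer configurations with a given winding number on a large torus, at the boundary of the liquid phase. It establishes the ratcheting of the integer winding number conjectured by R.~Kenyon and D.~Wilson, and answers their question on the range of resonant denominators. For a typical torus we obtain a limit law in terms of a random lattice.
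\end{abstract}

\section{Introduction and statement of results}

Consider the families of vertex-disjoint closed lattice paths on the $m\times n$ torus which use only east and north steps. A family with $N_b$ east steps and $N_c$ north steps has weight $b^{N_b}c^{N_c}$ and homology class $(\ell,k)=(N_b/m,N_c/n)\in\Z^2$. The sum $Z$ of all weights is the partition function, and dividing by $Z$ gives a probability measure. This is the dimer model on the honeycomb lattice. For $b,c\in(0,1)$, it is frozen if $b+c<1$ and liquid if $b+c>1$ \cite{Ka}.

In the liquid phase the homology class has discrete Gaussian fluctuations, see Boutillier and de Tili\`ere \cite{BT} and Kenyon, Sun and Wilson \cite{KSW}. At the transition, Kenyon and Wilson \cite{KW} discovered that the model depends on the arithmetic of the aspect ratio.

\begin{theorem}[Kenyon--Wilson]\label{thm:KW}
If $b=c=\frac12$ and $n/m=p/q$ is a fixed fraction in lowest terms, then as $n\to\infty$
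\[
\log Z\sim\frac{(1-2^{-1/2})\zeta(3/2)}{2\sqrt\pi}\,\frac{(mn)^{1/4}}{(pq)^{3/4}}.
\]
\end{theorem}

More generally, they found the leading order of $\log Z$ near each such resonance, as a function of $A=(c/(1-b))^n$ and of a parameter $\alpha$ measuring the distance from $nb/(m(1-b))$ to $p/q$. They observed infinitely many transitions as $A$ grows, and proved that the winding number of the paths changes modulo $2$ at these points. They conjectured \cite[Section 1]{KW} that the paths \emph{ratchet}: for typical $A$ there is a well-defined integer winding number, and it changes at discrete values of $A$. They also asked whether $p$ and $q$ can be as large as $n^{1/3}$ \cite[Section 4.2]{KW}.

We settle both problems. By the \emph{winding number} we mean the intersection number
\[
r:=q\ell-pk
\]
with the resonant direction, that is, the class in $\Z^2/\Z(p,q)$. Remark~\ref{rem:class} explains why the conjecture has to be read in this way.

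Our results hold for the dimer model on a $\Z^2$-periodic planar bipartite graph with positive periodic weights. Let $P(z,w)$ be its characteristic polynomial \cite{KOS}. We assume that the model is at a \emph{melting point}: the curve $P=0$ meets the torus $|z|=|w|=1$ in a single point, where it is smooth and has non-zero curvature in the coordinates $(\log z,\log w)$.

This point is necessarily real. After changing the signs of the variables, and if necessary exchanging them and inverting $w$, it is $(1,1)$, and near it the curve is
\[
z=e^s,\quad w=e^{-\psi(s)},\qquad \psi(s)=vs+\tfrac12\sigma^2s^2+O(s^3),\quad \sigma>0.
\]
Then $P$ has no zeros on $|z|=1$, $|w|=e^{-\eta}$ for small $\eta>0$. We multiply $P$ by a signed monomial, which only moves the origin of the classes $(\ell,k)$, so that $\log P$ is single-valued on this torus and real at $(1,e^{-\eta})$. We denote the mean value of $\log P$ on this torus by $f\in\R$.

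To move away from the melting point, we multiply the weight of each configuration of class $(\ell,k)$ by $e^{mh_1\ell+nh_2k}$, where $h=(h_1,h_2)\in\R^2$. Let $Z$ be the resulting partition function and $W_r$ the total weight of the configurations with winding number $r$. The path model is the case
\[
P=1-b_0z-c_0w,\quad b_0+c_0=1,\quad f=0,\quad b=b_0e^{h_1},\quad c=c_0e^{h_2}.
\]

Throughout, $m,n\to\infty$ with $m\asymp n$, and $h\to0$. The coprime integers $p$ and $q\geq1$ may vary, subject to $pm/(qn)\to v$. Put $G(s):=qn\psi(s)-pms$, let $s_*\to0$ be the zero of $G'$ near the origin, and define
\begin{equation}\label{eq:par}
\begin{gathered}
B:=\tfrac12G''(s_*),\qquad \Lambda:=\frac{m}{q\sqrt B},\qquad \gamma:=\frac{m\psi'''(0)}{3q^2n\sigma^4},\\
\alpha:=(h_1-s_*)\sqrt B,\qquad \mu:=pmh_1+qnh_2+G(s_*).
\end{gathered}
\end{equation}
Note that $B\asymp qn$, $\Lambda\asymp(n/q^3)^{1/2}$ and $\gamma=O(1)$. In the path model, the parameter $\alpha$ of \cite{KW} is $G'(h_1)/\sqrt{2G''(h_1)}$, and $q\log A=\mu+G(h_1)-G(s_*)$. For bounded $\alpha$ these quantities are $\alpha+o(1)$ and $\mu+\alpha^2+o(1)$. Finally, using principal branches, let
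\[
\Psi_r(\mu):=\frac1{6\pi}\int_{-\infty}^{\infty}\Re\left((\mu+t+\pi ir)^{3/2}\right)\sech^2\left(\frac t2\right)dt.
\]

\begin{theorem}\label{thm:main}
Assume that $\alpha$ and $\mu$ are bounded.
\begin{enumerate}
\item[(i)] If $q=o(n^{1/3})$, then for each fixed $r\in\Z$
\[
W_r=\exp\Big(mnf+\Lambda\big(r\alpha+\Psi_r(\mu)\big)-\gamma\mu r\Big)\,(1+o(1)),
\]
and $\log Z=mnf+\Lambda\max_{r\in\Z}\big(r\alpha+\Psi_r(\mu)\big)+O(1)$.
\item[(ii)] If $q\asymp n^{1/3}$, then $\log Z=mnf+O(1)$, and the probability of the class $(0,0)$ stays bounded away from $0$.
\end{enumerate}
\end{theorem}

Thus the resonance persists for all $q=o(n^{1/3})$ and ends at the order $n^{1/3}$. Part (i) also yields the conjecture, with the location and the size of every jump.

\begin{theorem}\label{thm:ratchet}
Assume that $q=o(n^{1/3})$ and $(\alpha,\mu)\to(\alpha_\infty,\mu_\infty)\in\R^2$.
\begin{enumerate}
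\item[(i)] Let $\alpha_\infty\neq0$. For each integer $j\geq0$ there is exactly one $\mu_j\in\R$ with
\[
\Psi_j(\mu_j)-\Psi_{j+1}(\mu_j)=|\alpha_\infty|,
\]
and $\mu_0<\mu_1<\cdots\to\infty$. Put $\mu_{-1}:=-\infty$. If $\mu_{j-1}<\mu_\infty<\mu_j$, then $r=j\sgn\alpha_\infty$ with probability $1-O(e^{-\beta\Lambda})$ for some $\beta>0$. If $\mu_\infty=\mu_j$, then $r\sgn\alpha_\infty\in\{j,j+1\}$ with such a probability.
\item[(ii)] If $\alpha_\infty=0$, then $r=0$ with such a probability.
\item[(iii)] Conditionally on any fixed value of $r$, the variable $\Lambda^{-1/2}\big(k/q-\Lambda\Psi_r'(\mu)\big)$ converges in law to a centered Gaussian of variance $\Psi_r''(\mu_\infty)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:class}
For the path model with fixed $p$ and $q$, Gaussian fluctuations of $N_c=nk$ were found in \cite{KW}. Because of them the full class $(\ell,k)$ does not concentrate; only its image $r$ does. The number of loops is $\gcd(\ell,k)$, which divides $r$. So at the first transition an unbounded number of loops of class $(p,q)$ gives way to a single loop.
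\end{remark}

Most tori are not close to any resonance with $q=o(n^{1/3})$. To describe them, put
\[
\lambda:=\left(\frac{2\pi\sigma^2n}{m^2}\right)^{1/3},\qquad \omega:=\frac{nv}m,\qquad
L_{m,n}:=\left\{\left(\frac{\ell-\omega k}{\lambda},\lambda k\right):(\ell,k)\in\Z^2\right\}.
\]
This lattice has covolume $1$. For any such lattice $L$, any character $\chi:L\to\{\pm1\}$ and any $\nu<0$, define
\begin{align*}
D_L(\chi,\nu)&:=\exp\Bigg(-\sum_{(X,T)\in L,\ T>0}\chi(X,T)\,T^{-3/2}e^{\nu T-\pi X^2/T}\Bigg),\\
\calZ(L,\nu)&:=\frac12\sum_{\chi\neq1}D_L(\chi,\nu)-\frac12D_L(1,\nu).
\end{align*}

\begin{theorem}\label{thm:typical}
The function $\calZ(L,\nu)$ extends to an entire function of $\nu$ and is continuous in $L$. Let $h=(0,\nu\lambda/n)$ with $\nu\in\R$ fixed.
\begin{enumerate}
\item[(i)] If $L_{m,n}\to L$, then $e^{-mnf}Z\to\calZ(L,\nu)$, and $\lambda k$ converges in law.
\item[(ii)] If $v\neq0$ and $n$ is a uniformly random integer in $[m,2m]$, then $e^{-mnf}Z$ converges in law to $\calZ(L,\nu)$, where $L$ is Haar distributed.
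\end{enumerate}
\end{theorem}

In particular, for $b=c=\frac12$ the partition function of a typical torus is bounded in probability, in contrast with Theorem~\ref{thm:KW}.

Section~\ref{sec:prelim} contains Kasteleyn's formula and the properties of $\Psi_r$. In Section~\ref{sec:trans} we transform the two-variable generating function of the homology classes so that $W_r$ becomes a Fourier coefficient. We estimate the transformed function in Section~\ref{sec:asympt} and extract its coefficients in Section~\ref{sec:circle}, which proves Theorems~\ref{thm:main} and~\ref{thm:ratchet}. Theorem~\ref{thm:typical} is proved in Section~\ref{sec:typical}. The letter $\beta$ denotes positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kasteleyn's formula}

Let $Z_{\ell,k}$ be the total weight of the class $(\ell,k)$ when $h=0$.

\begin{lemma}[{see \cite[Section 3]{KOS}}]\label{lem:Kast}
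We have
\[
P_{m,n}(x,y):=\prod_{z^m=x}\ \prod_{w^n=y}P(z,w)=\sum_{\ell,k}\varsigma(\ell,k)Z_{\ell,k}\,x^\ell y^k.
\]
For given $m$ and $n$, the sign $\varsigma(\ell,k)=\pm1$ depends only on $(\ell,k)$ modulo $2$, and it is $-1$ on an odd number of the four parity classes.
\end{lemma}

The normalizations of $P$ made above preserve this statement. In the path model it is the expansion of a determinant into disjoint cycles, with a factor $-1$ for each cycle.

\subsection{The functions $\Psi_r$}

\begin{lemma}\label{lem:mono}
The function $\Psi_r=\Psi_{-r}$ is smooth, and $\Psi_r''>0$. For $r\geq0$, the difference $\Delta_r:=\Psi_r-\Psi_{r+1}$ is a decreasing bijection from $\R$ to $(0,\infty)$. For each $\mu$, the sequence $\Delta_r(\mu)$ increases strictly to $\infty$.
\end{lemma}

\begin{proof}
Smoothness follows by shifting $\mu$ into the factor $\sech^2$. Differentiation with respect to $\mu$ and $r$ gives
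\begin{align*}
\Psi_r''(\mu)&=\frac1{8\pi}\int_\R\Re\left((\mu+t+\pi ir)^{-1/2}\right)\sech^2\left(\frac t2\right)dt>0,\\
\Delta_r(\mu)&=\frac14\int_r^{r+1}\int_\R\Im\sqrt{\mu+t+\pi i\rho}\ \sech^2\left(\frac t2\right)dt\,d\rho.
\end{align*}
For $y>0$ we have $\Im\sqrt{x+iy}=\big((|x+iy|-x)/2\big)^{1/2}$. This decreases strictly from $\infty$ to $0$ in $x$, and increases strictly to $\infty$ in $y$. Monotone and dominated convergence complete the proof.
\end{proof}

The functions $\Psi_r$ will arise as contour integrals. For $r\in\Z$, let
\[
H(\zeta):=1+(-1)^re^{\mu+\zeta^2}.
\]
Its zeros, listed with multiplicity, are
\begin{equation}\label{eq:zeros}
\pm\zeta_j,\qquad \zeta_j:=\sqrt{-\mu+\pi ij},\qquad j\equiv r+1\pmod2.
\end{equation}
The numbers $d_j:=\Re\zeta_j=d_{-j}$ increase strictly to $\infty$ for $j\geq0$. We put
\[
I_0(\mu):=(-d_1,d_1),\qquad I_r(\mu):=(d_{r-1},d_{r+1}),\quad I_{-r}(\mu):=-I_r(\mu)\quad(r\geq1).
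\]

\begin{lemma}\label{lem:moments}
For $d\in I_r(\mu)$, the integrals
\[
M_a:=\frac1{2\pi i}\int_{d-i\infty}^{d+i\infty}\zeta^a\,\frac{H'(\zeta)}{H(\zeta)}\,d\zeta
\]
satisfy $M_0=r$, $M_1=-\Psi_r(\mu)$ and $M_2=-\mu r$.
\end{lemma}

\begin{proof}
As $H$ is even, replacing $d$ by $-d$ multiplies $M_a$ by $(-1)^{a+1}$. So we may assume that $r\geq0$, and that $d=0$ if $r=0$. For even $a$, the residue theorem then shows that $2M_a$ is the sum of $\zeta^a$ over the zeros with $|\Re\zeta|<d$. These are the $2r$ zeros with $|j|\leq r-1$, which gives $M_0$ and $M_2$.

Now put $Y:=\mu+\zeta^2$ and $\varphi(Y):=(-1)^re^Y/(1+(-1)^re^Y)$, so that $H'/H=2\zeta\varphi(Y)$. An integration by parts gives
\[
M_1=-\frac1{3\pi i}\int_{\Re\zeta=d}\zeta^3\varphi'(Y)\,dY.
\]
For $r\geq1$ we move the line to the two curves $\zeta=\sqrt{t-\mu\mp\pi ir}$, $t\in\R$. The lower curve is traversed with $t$ increasing and the upper one with $t$ decreasing. The regions swept out are
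\[
\{\Re\zeta\geq d,\ |\Im(\zeta^2)|\leq\pi r\}\quad\text{and}\quad\{0\leq\Re\zeta\leq d,\ |\Im(\zeta^2)|\geq\pi r\}.
\]
They contain no zero of $H$, because $d_{r-1}<d<d_{r+1}$. In both, $|\Re Y|\asymp|\zeta|^2$ at infinity, so the integrand decays exponentially. Since $\varphi'(t\pm\pi ir)=\frac14\sech^2(t/2)$, we obtain
\[
M_1=\frac1{6\pi}\int_\R\Im\left((t-\mu+\pi ir)^{3/2}\right)\sech^2\left(\frac t2\right)dt.
\]
For $r=0$ the same formula results from parametrizing the line by $\zeta=\mp i\sqrt{\mu-t}$, $t\leq\mu$. It remains to use $\Im\big((t-\mu+\pi ir)^{3/2}\big)=-\Re\big((\mu-t+\pi ir)^{3/2}\big)$ and to replace $t$ by $-t$.
\end{proof}

\section{Transformation formulae}\label{sec:trans}

We fix a small $\delta_0>0$ such that, for $|s|\leq4\delta_0$, the function $\psi$ is holomorphic and $e^{-\psi(s)}$ is a simple root of $P(e^s,\cdot)$. We also require $\Re\psi(it)\leq-\sigma^2t^2/4$ for real $t$ with $|t|\leq4\delta_0$.

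On the same disc we define a coordinate $\zeta=\zeta(s)$ by
\[
\zeta^2=G(s)-G(s_*),\qquad \zeta'(s_*)=\sqrt B.
\]
The function $\zeta(s)/\sqrt B$ depends only on $\psi$ and $s_*$. Hence, if $\delta_0$ is small enough and $n$ is large, its derivative differs from $1$ by at most $1/10$. In particular $\zeta$ is injective, and
\begin{gather}
\big|\zeta-\sqrt B(s-s_*)\big|\leq\tfrac1{10}\sqrt B\,|s-s_*|\leq\tfrac19|\zeta|,\label{eq:rough}\\
s-s_*=\frac{\zeta}{\sqrt B}-\frac{\psi'''(s_*)}{6\psi''(s_*)}\,\frac{\zeta^2}B+O\left(\frac{|\zeta|^3}{B^{3/2}}\right).\label{eq:fine}
\end{gather}

We first show that only this part of the curve $P=0$ matters.

\begin{lemma}\label{lem:local}
There is $\delta\in(0,\delta_0]$ such that, for $|\log|x||\leq\delta m$ and $|\log|y||\leq\delta n$,
\[
P_{m,n}(x,y)=e^{mnf}\left(1+O(e^{-\beta n})\right)\prod_{\substack{e^{ms}=x\\ |\Im s|\leq\delta_0}}\left(1-ye^{n\psi(s)}\right).
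\]
\end{lemma}

\begin{proof}
By compactness there is $\eta>0$ such that every zero of $P$ with $|\log|z||\leq2\eta$ and $|\log|w||\leq2\eta$ has the form $(e^s,e^{-\psi(s)})$ with $|s|<\delta_0$. Choose $\delta\leq\min(\eta,\delta_0)$ such that $\Re\psi(s)\leq\eta/2$ for $|\Re s|\leq2\delta$, $|\Im s|\leq\delta_0$. Then $\log P$ is holomorphic near the set $|\log|z||\leq2\delta$, $|w|=e^{-\eta}$. Let $a(z)$ be its mean over $w$. The constant term of the Laurent series of $a$ is $f$.

For $z=e^s$ with $|\Re s|\leq2\delta$ and $|\Im s|\leq\pi$, put
\[
Q_z(w):=\begin{cases}P(z,w)/(1-we^{\psi(s)})&\text{if }|\Im s|\leq\delta_0,\\ P(z,w)&\text{otherwise.}\end{cases}
\]
These Laurent polynomials are uniformly bounded away from $0$ and $\infty$ on the annulus $|\log|w||\leq2\eta$. In the first case $|we^{\psi(s)}|<1$ on $|w|=e^{-\eta}$, so $\log(1-we^{\psi(s)})$ is single-valued with mean $0$ on that circle. Thus $Q_z$ always has a holomorphic logarithm on the annulus, with constant term $a(z)$ and $j$-th coefficient $O(e^{-2\eta|j|})$. Summing Laurent series over roots, we get
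\[
\sum_{w^n=y}\log Q_z(w)=na(z)+O(ne^{-\eta n}),\qquad \sum_{z^m=x}a(z)=mf+O(me^{-\delta m}).
\]
The lemma follows, since $\prod_{w^n=y}(1-we^{\psi(s)})=1-ye^{n\psi(s)}$.
\end{proof}

On $|x|=1$, $|y|=e^{-\delta n}$ the product in Lemma~\ref{lem:local} tends uniformly to $1$. Taking constant terms gives
\begin{equation}\label{eq:Z00}
\varsigma(0,0)=1,\qquad Z_{0,0}\sim e^{mnf}.
\end{equation}

\begin{lemma}\label{lem:sign}
For large $n$, we have $\varsigma(\ell,k)=1$ if and only if $\ell$ and $k$ are both even.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Kast} and \eqref{eq:Z00}, we have $\varsigma(\ell,k)=x_0^\ell y_0^k(-1)^{\ell k+\ell+k}$ for some $x_0,y_0\in\{\pm1\}$. In $P_{m,n}(x_0,y_0)$ every class outside $2\Z^2$ is counted negatively. So this is the smallest of the four values $P_{m,n}(\pm1,\pm1)$.

On the other hand, $P_{m,n}(1,1)=0$, while the other three values are positive by Lemma~\ref{lem:local}. Indeed, the factors with $s\neq0$ are non-zero and come in conjugate pairs, and a factor with $s=0$ equals $2$. Hence $x_0=y_0=1$.
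\end{proof}

This sign is invariant under $\mathrm{GL}_2(\Z)$, so we may pass to a basis adapted to the resonance. For $\epsilon=\pm1$, choose $\xi$ with $\xi^q=-\epsilon$ and define
\[
F_\epsilon(u):=e^{-mnf}P_{m,n}(x,y),\qquad x=e^{mh_1+qu},\quad y=\xi e^{nh_2-pu}.
\]
This is a Laurent polynomial in $e^u$. Its exponents $q\ell-pk$ are $O(qn)=O(B)$.

\begin{lemma}\label{lem:coef}
If $\epsilon=(-1)^r$, then the coefficient of $e^{ru}$ in $F_\epsilon$ has modulus $e^{-mnf}W_r$. Moreover, if $e^{ms}=x$ and $|s|\leq4\delta_0$, then
\begin{equation}\label{eq:H}
1-\left(ye^{n\psi(s)}\right)^q=H(\zeta(s)).
\end{equation}
\end{lemma}

\begin{proof}
Choose $p',q'$ with $qp'-pq'=1$. The classes of winding number $r$ are $(\ell,k)=g(p,q)+r(p',q')$ with $g\in\Z$. By Lemma~\ref{lem:sign},
\[
\varsigma(\ell,k)\,\xi^k=(-1)^{gr+g+r}(-1)^{(r+1)g}\xi^{rq'}=(-1)^r\xi^{rq'},
\]
which is independent of $g$. This proves the first claim. The second follows from $y^qe^{qn\psi(s)}=x^py^qe^{G(s)}=-\epsilon e^{\mu+\zeta^2}$.
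\end{proof}

\section{Asymptotic behavior}\label{sec:asympt}

In this section we assume that $q=O(n^{1/3})$, so that $\Lambda\gg1$, and that $(\alpha,\mu)\to(\alpha_\infty,\mu_\infty)$. We fix $r\in\Z$ and $d\in I_r(\mu_\infty)$, and put $\epsilon=(-1)^r$. Constants may depend on these data. Our aim is to estimate $F_\epsilon$ on the line $\Re u=\Lambda(d-\alpha)$.

If $e^{ms}=x$, then \eqref{eq:par} gives
\begin{equation}\label{eq:us}
\Re u=\Lambda\left(\sqrt B\,\Re(s-s_*)-\alpha\right).
\end{equation}
Also $\log|x|=m\Re s$ and $\log|y|=nh_2-\frac{pm}q(\Re s-h_1)$. Hence, for large $n$, Lemma~\ref{lem:local} applies to $F_\epsilon$ in the strip
\begin{equation}\label{eq:strip}
|\Re u+\Lambda\alpha|\leq\delta_1\Lambda\sqrt B,\qquad \delta_1:=\frac{\delta}{2(1+|v|)}.
\end{equation}

\subsection{The zeros}

\begin{lemma}\label{lem:zeros}
As $u'$ runs through the zeros of $F_\epsilon$ modulo $2\pi i$, with multiplicity, we have for large $n$
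\[
\sum_{u'}\exp\big(-|\Re u'-\Lambda(d-\alpha)|\big)\ll e^{-\beta\Lambda}.
\]
Furthermore, $|\Re u'-\Lambda(d-\alpha)|\geq\beta\Lambda$ for every zero.
\end{lemma}

\begin{proof}
There are $O(B)$ zeros in all. Those outside \eqref{eq:strip} are at distance $\gg\Lambda\sqrt B$ from the line, so they contribute $O(Be^{-\beta\Lambda\sqrt B})$, which is acceptable.

By the proof of Lemma~\ref{lem:local}, the zeros inside the strip come from factors $1-ye^{n\psi(s)}$, in which $s$ is an affine function of $u$. By \eqref{eq:H}, where such a factor vanishes, $H$ vanishes at $\zeta(s)$ to the same order. The point $s$ determines $x=e^{ms}$ and $y=e^{-n\psi(s)}$, hence $e^{qu}$ and $e^{pu}$, and hence $e^u$, because $p$ and $q$ are coprime. So the zeros in the strip, counted with multiplicity, inject into the list \eqref{eq:zeros}.

We claim that if $\zeta(s)=\pm\zeta_j$, then
\[
\big|\sqrt B\,\Re(s-s_*)-d\big|\gg1+\sqrt{|j|}.
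\]
For $|j|$ above a suitable constant this follows from \eqref{eq:rough}, as $\Re\zeta_j\geq|\zeta_j|/2$. For the remaining $j$, equation \eqref{eq:fine} gives $\sqrt B\,\Re(s-s_*)=\pm d_j+o(1)$, and we use $d\in I_r(\mu_\infty)$. By \eqref{eq:us}, the zeros in the strip therefore contribute at most $2\sum_j\exp\big(-\beta\Lambda(1+\sqrt{|j|})\big)\ll e^{-\beta\Lambda}$.
\end{proof}

\subsection{The main term}

The first step of the next proof, in which $q$ factors are collected into one, is the grouping into spirals from \cite[Section 4.1]{KW}. Here it becomes exact, because we average over $\Im u$.

\begin{lemma}\label{lem:mean}
We have
\[
J(d):=\frac1{2\pi}\int_0^{2\pi}\log\big|F_\epsilon\big(\Lambda(d-\alpha)+i\theta\big)\big|\,d\theta=\Lambda\big(rd+\Psi_r(\mu)\big)-\gamma\mu r+o(1).
\]
\end{lemma}

\begin{proof}
Put $\rho:=s_*+d/\sqrt B$. The factors in Lemma~\ref{lem:local} are indexed by $s=\rho+it$, where $t=(q\theta+2\pi j)/m$, $j\in\Z$ and $|t|\leq\delta_0$. As $\theta$ runs through $[0,2\pi)$, each $t$ occurs for exactly $q$ consecutive integers $j$. Since $p$ and $q$ are coprime, the corresponding values of $y$ are the multiples of one of them by all $q$-th roots of unity. Thus \eqref{eq:H} gives
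\[
J(d)=\frac m{2\pi q}\int_{-\delta_0}^{\delta_0}\log|H(\zeta(\rho+it))|\,dt+o(1).
\]

Let $\Gamma$ be the curve described by $\zeta(\rho+it)$, and write $\tau:=t\sqrt B$. By \eqref{eq:rough}, on the segment from $d+i\tau$ to $\zeta(\rho+it)$ we have
\begin{equation}\label{eq:decay}
\Re(\zeta^2)\leq2d^2-\tau^2/2.
\end{equation}
For bounded $\tau$ the length of this segment tends to $0$, by \eqref{eq:fine}. It follows that $H$ is bounded away from $0$ on all these segments for large $n$.

We integrate by parts and use $t=(s-\rho)/i$. The boundary terms are $O(me^{-\beta B})$ by \eqref{eq:decay}, so
\[
J(d)=-\frac mq\,\Re\left(\frac1{2\pi i}\int_\Gamma(s-\rho)\frac{H'(\zeta)}{H(\zeta)}\,d\zeta\right)+o(1).
\]
Now insert \eqref{eq:fine}. By \eqref{eq:decay}, its error term contributes $O(mq^{-1}B^{-3/2})=o(1)$. In the other terms, Cauchy's theorem allows us to replace $\Gamma$ by the whole line $\Re\zeta=d$, at a cost of $O(me^{-\beta B})$. Since
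\[
\frac m{qB}\cdot\frac{\psi'''(s_*)}{6\psi''(s_*)}=\gamma+o(1),
\]
we arrive at $J(d)=\Lambda(dM_0-M_1)+\gamma M_2+o(1)$. Lemma~\ref{lem:moments} gives the result.
\end{proof}

\begin{proposition}\label{prop:line}
Uniformly on the line $\Re u=\Lambda(d-\alpha)$,
\[
F_\epsilon(u)=Ke^{ru}\left(1+O(e^{-\beta\Lambda})\right),
\]
where $K$ is independent of $u$ and $\log|K|=\Lambda\big(r\alpha+\Psi_r(\mu)\big)-\gamma\mu r+o(1)$.
\end{proposition}

\begin{proof}
We factor the Laurent polynomial $F_\epsilon$ according to the side of the line on which its zeros lie:
\[
F_\epsilon(u)=Ke^{r_0u}\prod_{u'\text{ left}}\left(1-e^{u'-u}\right)\prod_{u'\text{ right}}\left(1-e^{u-u'}\right),\qquad r_0\in\Z.
\]
By Lemma~\ref{lem:zeros}, the products are $1+O(e^{-\beta\Lambda})$ on the line. By the same lemma and Jensen's formula,
\[
J(d')=\log|K|+r_0\Lambda(d'-\alpha)
\]
for all $d'$ in a fixed neighborhood of $d$. Applying Lemma~\ref{lem:mean} to two such values of $d'$, we find $\Lambda(r_0-r)=o(1)$. Hence $r_0=r$ for large $n$, and Lemma~\ref{lem:mean} then determines $\log|K|$.
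\end{proof}

\section{The circle method}\label{sec:circle}

By Lemma~\ref{lem:coef} and Cauchy's formula in the variable $e^u$, we have for every real $U$
\begin{equation}\label{eq:Cauchy}
e^{-mnf}W_r=\left|\frac1{2\pi}\int_0^{2\pi}F_\epsilon(U+i\theta)\,e^{-r(U+i\theta)}\,d\theta\right|,\qquad\epsilon=(-1)^r.
\end{equation}
We first use this to exclude large winding numbers.

\begin{proposition}\label{prop:tail}
If $q=O(n^{1/3})$ and $(\alpha,\mu)$ converges, then there is a constant $C$ such that, for large $n$ and all $r\in\Z$,
\[
W_r\leq\exp\big(mnf+\Lambda(C-|r|)\big).
\]
\end{proposition}

\begin{proof}
Given $\epsilon$, fix a large integer $R$ with $(-1)^R=\epsilon$ and $d\in I_R(\mu_\infty)$ with $d>|\alpha_\infty|+2$. Proposition~\ref{prop:line}, applied to $(R,d)$ and $(-R,-d)$, gives $|F_\epsilon|\leq e^{C\Lambda}$ on the lines $\Re u=\Lambda(\pm d-\alpha)$. In \eqref{eq:Cauchy} we take $U=\Lambda(d-\alpha)\geq\Lambda$ if $r\geq0$, and $U=\Lambda(-d-\alpha)\leq-\Lambda$ if $r<0$.
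\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to argue along subsequences on which $(\alpha,\mu)$ converges.

In (i) we have $\Lambda\to\infty$. We choose $d\in I_r(\mu_\infty)$, put $U=\Lambda(d-\alpha)$ in \eqref{eq:Cauchy}, and insert Proposition~\ref{prop:line}. This gives the formula for $W_r$. By Proposition~\ref{prop:tail}, a fixed finite set of values of $r$ accounts for $(1+o(1))Z$. By Lemma~\ref{lem:mono}, we may take this set to contain the maximizers of $r\alpha+\Psi_r(\mu)$. The formula for $\log Z$ follows.

In (ii) we have $\Lambda\asymp1$, so Proposition~\ref{prop:tail} gives $Z\ll e^{mnf}$. Both claims now follow from \eqref{eq:Z00}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratchet}]
Let $\Phi(r):=r\alpha_\infty+\Psi_r(\mu_\infty)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:tail}, the winding number maximizes $\Phi$ with probability $1-O(e^{-\beta\Lambda})$. To find the maximizers we may assume $\alpha_\infty\geq0$, since $\Psi_r=\Psi_{-r}$. By Lemma~\ref{lem:mono}, we have $\Phi(r)<\Phi(0)$ for $r<0$, and
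\[
\Phi(j+1)-\Phi(j)=\alpha_\infty-\Delta_j(\mu_\infty)\qquad(j\geq0).
\]
If $\alpha_\infty=0$, this is always negative, which proves (ii).

If $\alpha_\infty>0$, Lemma~\ref{lem:mono} shows that $\Delta_j(\mu_j)=\alpha_\infty$ has a unique solution, and that $\mu_j$ increases strictly to $\infty$. Moreover, $\Phi(j+1)-\Phi(j)$ has the sign of $\mu_\infty-\mu_j$. This proves (i).

For (iii), replace $h_2$ by $h_2+t/(qn\sqrt\Lambda)$ with $t\in\R$ fixed. This multiplies the weights by $\exp\big(tk/(q\sqrt\Lambda)\big)$. In \eqref{eq:par} it changes only $\mu$, to $\mu+t/\sqrt\Lambda$. By Theorem~\ref{thm:main}, the conditional moment generating function of our variable is therefore
\[
\exp\left(\Lambda\Psi_r\left(\mu+\frac t{\sqrt\Lambda}\right)-\Lambda\Psi_r(\mu)-t\sqrt\Lambda\,\Psi_r'(\mu)+o(1)\right).
\]
It tends to $\exp\big(t^2\Psi_r''(\mu_\infty)/2\big)$, and $\Psi_r''>0$ by Lemma~\ref{lem:mono}.
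\end{proof}

\section{Tori without resonance}\label{sec:typical}

Let $h=(0,\nu\lambda/n)$, and write $Z^*_{m,n}(\nu):=e^{-mnf}Z$. This is a finite sum of exponentials $e^{\nu\lambda k}$ with non-negative coefficients, so it is defined for complex $\nu$. By Lemma~\ref{lem:sign}, with $y=e^{\nu\lambda}$,
\begin{equation}\label{eq:four}
2Z=P_{m,n}(-1,y)+P_{m,n}(1,-y)+P_{m,n}(-1,-y)-P_{m,n}(1,y).
\end{equation}

\begin{proposition}\label{prop:lattice}
If $L_{m,n}\to L$, then $Z^*_{m,n}$ converges locally uniformly to an entire function, which equals $\calZ(L,\nu)$ for $\nu<0$.
\end{proposition}

\begin{proof}
We identify $L_{m,n}$ with $L$ by linear maps tending to the identity. First let $\nu<0$, $x=\pm1$ and $y=\pm e^{\nu\lambda}$. The four choices of signs correspond to the four characters $\chi$ of $L$. Let $\phi$ be a smooth function supported in $[-\delta_0,\delta_0]$ and equal to $1$ near $0$, and put
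\[
a_N(j):=\frac1{2\pi}\int_{-\pi}^{\pi}\phi(t)e^{N\psi(it)-ijt}\,dt.
\]
In Lemma~\ref{lem:local} we may multiply the logarithm of each factor by $\phi(\Im s)$, at a cost of $o(1)$. Expanding the logarithms and then the Fourier series, we obtain
\begin{equation}\label{eq:loops}
e^{-mnf}P_{m,n}(x,y)=\exp\Bigg(-\sum_{k\geq1}\sum_{\ell\in\Z}\frac mk\,a_{nk}(m\ell)\,x^\ell y^k+o(1)\Bigg).
\end{equation}

As a function of $\tau=t\sqrt N$, the expression $\phi(t)e^{N(\psi(it)-ivt)}$ tends to $e^{-\sigma^2\tau^2/2}$ as $N\to\infty$. It is $O(e^{-\beta\tau^2})$, together with its first four derivatives. Dominated convergence and four integrations by parts give, uniformly in $j$,
\[
a_N(j)=\frac{e^{-(j-Nv)^2/(2N\sigma^2)}+o(1)}{\sqrt{2\pi N\sigma^2}},\qquad
a_N(j)\ll\frac1{\sqrt N}\left(1+\frac{|j-Nv|}{\sqrt N}\right)^{-4}.
\]
With $X=(\ell-\omega k)/\lambda$ and $T=\lambda k$, these become
\[
\frac mk\,a_{nk}(m\ell)=T^{-3/2}\left(e^{-\pi X^2/T}+o(1)\right),\qquad
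\frac mk\,a_{nk}(m\ell)\ll\frac{\sqrt T}{(\sqrt T+|X|)^4}.
\]
The non-zero points of $L_{m,n}$ stay away from the origin, and $|y|^k=e^{\nu T}$. So the terms in \eqref{eq:loops} are $O\big((1+|X|+T)^{-4}\big)$. Those belonging to points of $L$ with $T=0$ tend to $0$. By dominated convergence, \eqref{eq:loops} tends to $D_L(\chi,\nu)$. Then \eqref{eq:four} gives $Z^*_{m,n}(\nu)\to\calZ(L,\nu)$.

Next, let $\nu$ be any real number. Choose a primitive vector of $L$ with $T>0$. It corresponds to coprime pairs $(\ell,k)=(p,q)$ with $q\asymp\lambda^{-1}\asymp n^{1/3}$ and $p-\omega q=O(\lambda)$. Then
\[
\psi'(s_*)-v=\frac{m(p-\omega q)}{qn}=O(\lambda^2),\qquad B\asymp\lambda^{-4}.
\]
Hence $\alpha=-s_*\sqrt B$ and $\mu=\nu\lambda q-\zeta(0)^2$ are bounded. Theorem~\ref{thm:main}(ii) shows that $Z^*_{m,n}(\nu)$ is bounded.

The functions $Z^*_{m,n}$ are convex on $\R$ and satisfy $|Z^*_{m,n}(\nu)|\leq Z^*_{m,n}(\Re\nu)$. They are therefore locally uniformly bounded in the complex plane, and Vitali's theorem completes the proof.
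\end{proof}

The last ingredient is the equidistribution of horocycles, which we use as Marklof \cite{Ma} did for theta sums. If $\omega$ is uniformly distributed in a fixed interval and $\lambda\to0$, then
\[
\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}\Z^2
\]
converges in law to a Haar distributed lattice of covolume $1$, see \cite{St}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $v\neq0$, and let $n$ be uniform in $[am,(a+\varepsilon)m]$, with $a\in[1,2]$ and $\varepsilon>0$ fixed. Then $\omega$ runs through a fixed interval in steps of length $|v|/m$. A change of $O(1/m)$ in $\omega$ moves the lattice by a matrix within $O(m^{-1}\lambda^{-2})=o(1)$ of the identity. Also, $\lambda$ is constant up to a factor $1+O(\varepsilon)$. We apply the equidistribution theorem to compactly supported continuous test functions, divide $[m,2m]$ into such ranges, and let $\varepsilon\to0$. This shows that $L_{m,n}$, with $n$ uniform in $[m,2m]$, converges in law to the Haar measure.

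In particular, in the path model with $b_0=c_0=\frac12$, every $L$ is a limit of lattices $L_{m,n}$. By Proposition~\ref{prop:lattice}, the function $\calZ(L,\cdot)$ is therefore entire for every $L$.

Now suppose that $L_j\to L$. In the same model we can choose $m_j,n_j\to\infty$ such that $L_{m_j,n_j}\to L$ and $Z^*_{m_j,n_j}(\nu)-\calZ(L_j,\nu)\to0$. The proposition gives $\calZ(L_j,\nu)\to\calZ(L,\nu)$, which proves continuity.

The first claim of (i) is Proposition~\ref{prop:lattice}. By \eqref{eq:Z00} we have $\calZ(L,\nu)\geq1$ for real $\nu$. So the moment generating function $Z^*_{m,n}(\nu+t)/Z^*_{m,n}(\nu)$ of $\lambda k$ converges for every real $t$, which gives the second claim. Finally, (ii) follows from (i), the equidistribution of $L_{m,n}$, and the extended continuous mapping theorem.
\end{proof}

\end{document}
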